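\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\N{{\mathbf N}}\def\Z{{\mathbf Z}}\def\Q{{\mathbf Q}}\def\R{{\mathbf R}}
\def\Pp{{\mathcal P}}\def\Dd{{\mathcal D}}
\def\gr{{\rm gr}}\def\lin{{\rm lin}}\def\ord{{\rm ord}}

\begin{document}
\title{Toric local uniformization without finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric geometry, Valuations, Generating sequences}
\subjclass[2020]{14M25, 14E15, 13A18}

\begin{abstract}
Teissier has conjectured that a rational valuation of a complete noetherian local domain is uniformized by one toric map in finitely many members of a generating sequence, and has proved it when the semigroup of values is finitely generated. We prove it for infinitely generated archimedean semigroups whose relations, with finitely many exceptions, form a basis of the lattice of relations. This is a condition on the semigroup alone. The dimension of the ring may exceed the rational rank by any amount, the characteristic may be mixed, and no resolution theorem is used.

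In a second part we prove the conjecture for all quasi monomial valuations and for all rational valuations in dimension two, with no hypothesis on the semigroup. In each case the generating sequence is minimal and its members may be prescribed. The general conjecture remains open.
\end{abstract}
\maketitle

\section{Introduction}
The program of \cite{Te1} and \cite{Te} seeks to read the local uniformization of a valuation from its semigroup. The valued ring is a deformation of the semigroup algebra, which defines a toric variety, in general of infinite embedding dimension. The expectation is that a toric resolution involving finitely many of the coordinates uniformizes the valuation. In \cite{Te} this is proved when there are only finitely many coordinates, which forces the valuation to be Abhyankar. This paper is about the case where there are infinitely many.

Let $(R,m)$ be a complete noetherian local domain of dimension $d\geq1$, with residue field $k$ and fraction field $K$. Let $\nu$ be a \emph{rational} valuation: its ring $R_\nu\subset K$ dominates $R$ and has residue field $k$. Let $\Phi$ be the value group. Its rational rank is at most $d$, and $\nu$ is \emph{Abhyankar} when equality holds. The semigroup $\Gamma=\nu(R\setminus\{0\})$ is well ordered, so it has a unique minimal system of generators $(\gamma_i)_{i\in I}$. A \emph{generating sequence} is any family $\xi_i\in R$ with $\nu(\xi_i)=\gamma_i$.

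We fix a coefficient ring $\Lambda\subset R$. It is a copy of $k$ or, in mixed characteristic, a Cohen ring with uniformizer $p$. In the second case we add to $I$ an index $0$, with $\xi_0=p$ and $\gamma_0=\nu(p)$, and all subsets $B\subset I$ below are required to contain it.

A finite set $B\subset I$ such that the $(\xi_i)_{i\in B}$ generate $m$ embeds ${\rm Spec}R$ in a regular scheme with coordinates $(u_i)_{i\in B}$. We say that $B$ \emph{uniformizes} $\nu$ if some toric map in these coordinates has the following two properties. It is an embedded pseudo-resolution of the toric variety of $\langle(\gamma_i)_{i\in B}\rangle$, and it makes the strict transform of ${\rm Spec}R$ regular and transversal to the toric boundary at the center of $\nu$. Definition \ref{chart} states this in terms of rings. The conjecture of \cite{Te1}, recalled in the introduction of \cite{Te}, is that such a $B$ exists.

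\begin{definition}\label{dev}
Let $L$ be the kernel of the map $b\colon\Z^{(I)}\to\Phi$ which sends the $i$-th basis vector to $\gamma_i$. The semigroup $\Gamma$ has \emph{finite deviation} if it has a presentation by relations $b(m^\ell)=b(n^\ell)$, with $m^\ell,n^\ell\in\N^{(I)}$, such that the vectors $m^\ell-n^\ell$ form a basis of $L$ once finitely many of them are removed. If none has to be removed, $\Gamma$ is a \emph{complete intersection}.
\end{definition}

Adding the index $0$ adds one relation and one basis vector, so it preserves both properties. Finitely generated semigroups have finite deviation. The semigroups produced by triangular systems of key polynomials, as in \cite{Sp}, are complete intersections.

\begin{theorem}\label{main}
Let $(\xi_i)_{i\in I}$ be any generating sequence. Assume one of the following:
\begin{enumerate}
\item[a)] $\nu$ has rank one and $\Gamma$ has finite deviation;
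\item[b)] $\nu$ is quasi monomial;
\item[c)] $d=2$.
\end{enumerate}
Then every finite subset of $I$ is contained in a finite subset $B$ which uniformizes $\nu$. In case b), every sufficiently large finite subset uniformizes $\nu$.
\end{theorem}

Part a) is the main result. It contains Theorem 5.3 of \cite{Te}, and it applies to valuations which are as far as one wishes from being Abhyankar: a single complete intersection $\Gamma\subset\Q$ occurs on singular rings of every dimension $d\geq2$ (Example \ref{ex}). The proof starts from the observation of \cite{Te1}, called there the abyssal phenomenon, that almost every variable must occur linearly in one of the deformed equations because $R$ is noetherian. What we add is a converse: under the hypothesis of a), almost every \emph{equation} serves to eliminate a variable. This comes from a dimension count on a toric chart. The finitely many equations which survive the elimination are still overweight, and they define a regular strict transform.

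The conclusion of \cite{Te} states two problems, for equicharacteristic rings with $k$ algebraically closed. The first asks for toric embedded local uniformization of rational Abhyankar valuations, and suggests proving that their semigroups are finitely generated. Cutkosky \cite{Cu} showed that they need not be. These valuations are quasi monomial by \cite[\S7.4]{Te}, so part b) gives the toric statement nevertheless. Our proof depends on that result and is not the independent combinatorial argument which was requested. The second problem asks for Abhyankar valuations whose toric uniformizations also uniformize $\nu$. Corollary \ref{approx} solves it when $\Gamma$ is an archimedean complete intersection.

The closest earlier results are those of Goldin--Teissier \cite{GT} for plane branches and of \cite{Te}. For a regular ring of dimension two, c) follows from Spivakovsky's description of generating sequences \cite{Sp}. Tevelev \cite{Tev} showed that an embedded resolution of a projective variety is induced by a toric map after re-embedding. His coordinates are built from the resolution, whereas ours are given in advance. Local uniformization of Abhyankar valuations of function fields is treated in \cite{KK}, and resolution in dimension three in \cite{CP}. A proof of resolution in large characteristic is sketched in \cite{PS}, which also reports an anonymous formal proof in arbitrary positive characteristic. We do not use these announcements.

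We have not been able to prove the conjecture in general, and we make no claim about local uniformization of arbitrary valuations.

\section{Toric charts of a generating sequence}
Write $\Pp_\phi=\{f\in R\mid\nu(f)\geq\phi\}$. A \emph{term} is a monomial $\xi^a$ multiplied by a unit of $\Lambda$. Since $\nu$ is rational, the value of any nonzero element of $R$ can be increased by subtracting a term of the same value.

\begin{lemma}\label{monomials}
The ideal $\Pp_\phi$ is generated by the monomials $\xi^a$ of value $\geq\phi$.
\end{lemma}
\begin{proof}
Let $J$ be the ideal which they generate, and suppose that $f\in\Pp_\phi\setminus J$. The nonempty sets $(f+J)\cap\Pp_\psi$, for $\psi\in\Gamma$, form a chain of cosets of ideals. A complete noetherian local ring is linearly compact, so they have a common element $g$. Then $g\neq0$, and $g$ has the largest value in $f+J$. Subtracting from $g$ a suitable term of value $\nu(g)\geq\phi$ contradicts this.
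\end{proof}

Let $B\subset I$ be finite. Let $\Phi_B$ and $L_B$ be the image and the kernel of $b\colon\Z^B\to\Phi$, and let $s$ be the rank of the free abelian group $\Phi_B$. A \emph{frame} is a submonoid $Q\subset\Phi_B$ which is generated by a basis of positive elements and contains the $\gamma_i$, $i\in B$. Every finite set of nonnegative elements of $\Phi_B$ lies in a frame \cite[Proposition 2.3, Remark 2.5]{Te}. The words ``for $Q$ large'' mean: for all frames containing a suitable finite set of this kind.

\begin{definition}\label{chart}
The \emph{chart} $R(B,Q)$ is the localization at the center of $\nu$ of
$$R[\,\xi^a\mid a\in\Z^B,\ b(a)\in Q\,].$$
Let $t_1,\ldots,t_s$ be Laurent monomials whose values form the basis of $Q$. The set $B$ \emph{uniformizes} $\nu$ if the $(\xi_i)_{i\in B}$ generate $m$ and, for $Q$ large, $R(B,Q)$ is regular with $t_1,\ldots,t_s$ part of a regular system of parameters.
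\end{definition}

\begin{remark}\label{fans}
The dual of $b^{-1}(Q)$ is a regular cone $\tau$ in the first quadrant of $\R^B$. Choose a regular subdivision of the quadrant in which $\tau$ is a union of cones, and which is compatible with the hyperplanes dual to the binomial equations of $\langle(\gamma_i)_{i\in B}\rangle$. It gives an embedded pseudo-resolution of that toric variety \cite[\S3]{Te}. The center of $\nu$ lies on the orbit of a cone $\sigma\subset\tau$ with $\sigma^\perp\cap\Z^B=L_B$. The local ring of the strict transform at the center is therefore $R(B,Q')$ for a frame $Q'\supset Q$. The same holds for all regular refinements of the fan.
\end{remark}

\begin{lemma}\label{cofinal}
Let $f\in K^*$. For every sufficiently large finite $B$, and for $Q$ large, $f$ is a Laurent monomial in the $(\xi_i)_{i\in B}$ times a unit of $R(B,Q)$. Consequently a local subring of $K$, essentially of finite type over $R$ and dominated by $R_\nu$, is contained in $R(B,Q)$ for all sufficiently large $B$ and for $Q$ large.
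\end{lemma}
\begin{proof}
We may assume that $f\in R$. By Lemma \ref{monomials} it is a finite sum $\sum c_a\xi^a$ with $c_a\in R$ and $b(a)\geq\nu(f)$, and equality holds for some exponent $a_0$. If $B$ contains the indices which occur and $Q$ contains the $b(a-a_0)$, then $f/\xi^{a_0}$ lies in $R(B,Q)$ and has value zero. For the last assertion, apply this to generators of the ring and enlarge $Q$ so that it contains their values.
\end{proof}

We shall use the following standard description of the local charts of a toric modification.

\begin{lemma}\label{standard}
Let $y_1,\ldots,y_N$ be part of a regular system of parameters of a regular local ring $S$. Let $a_1,\ldots,a_N$ be a basis of $\Z^N$. Assume that the standard basis vectors are noninvertible elements of $M=\sum_{j\leq s}\N a_j+\sum_{j>s}\Z a_j$. Set $t_j=y^{a_j}$ and $S'=S[y^a\mid a\in M]$. Then
$$S'/(t_1,\ldots,t_s)=\bigl(S/(y_1,\ldots,y_N)\bigr)[t_{s+1}^{\pm1},\ldots,t_N^{\pm1}].$$
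At every prime containing $t_1,\ldots,t_s$, the ring $S'$ is regular and these elements are part of a regular system of parameters.\qed
\end{lemma}

\section{Overweight equations on a chart}
In this section and the next two, $\nu$ has rank one and we embed $\Phi$ in $\R$.

Let $B$ be finite, and assume that the $(\xi_i)_{i\in B}$ generate $m$. Let $P_B$ be the power series ring over $\Lambda$ in the variables $u_i$, $i\in B\setminus\{0\}$. In mixed characteristic set $u_0=p$. In all cases the $(u_i)_{i\in B}$ form a regular system of parameters of $P_B$. Let $J_B$ be the kernel of the surjection $P_B\to R$, $u_i\mapsto\xi_i$.

Giving $u_i$ the weight $\gamma_i$ defines a monomial valuation $w$ on $P_B$, with graded ring $k[(U_i)_{i\in B}]$. For a frame $Q$, let $Z$ be the localization of $P_B[u^a\mid b(a)\in Q]$ at the inverse image of the maximal ideal of $R(B,Q)$. We again write $t_1,\ldots,t_s$ for monomials whose weights form the basis of $Q$. By Lemma \ref{standard}, the ring $Z$ is regular of dimension $|B|$, and $Z/(t_1,\ldots,t_s)$ is the local ring of the torus ${\rm Spec}\,k[L_B]$ at a rational point.

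The elements of weight $\geq\beta$ form an ideal generated by finitely many monomials, and so do those of weight $>\beta$. Hence, for given $G\in P_B$ and $a\in\Z^B$, and for $Q$ large,
\begin{equation}\label{divide}
\begin{aligned}
w(G)\geq b(a)&\ \Longrightarrow\ G/u^a\in Z,\\
w(G)>b(a)&\ \Longrightarrow\ G/u^a\in(t_1,\ldots,t_s)Z.
\end{aligned}
\end{equation}

\begin{proposition}\label{smooth}
Let $G_1,\ldots,G_h\in J_B$ have initial forms $U^{m^j}-\lambda_jU^{n^j}$ with $\lambda_j\in k^*$. Assume that the $m^j-n^j$ are part of a basis of $L_B$. Set $G'_j=G_j/u^{n^j}$. For $Q$ large:
\begin{enumerate}
\item The ring $Z'=Z/(G'_1,\ldots,G'_h)$ is regular of dimension $|B|-h$, and $t_1,\ldots,t_s$ are part of a regular system of parameters.
\item The map $Z'\to R(B,Q)$ is surjective. It is an isomorphism if $J_BZ'=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The $G'_j$ lie in $Z$ by \eqref{divide}, and they map to zero in $R(B,Q)$. Modulo $(t_1,\ldots,t_s)$ they become $u^{m^j-n^j}-\lambda_j$. These are part of a system of local coordinates on the torus, which proves (1).

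Surjectivity is clear. An element of the kernel of $Z\to R(B,Q)$ is multiplied into $J_BZ$ by some monomial. Monomials are nonzero in the domain $Z'$, so if $J_BZ'=0$ this element vanishes in $Z'$.
\end{proof}

This is the computation of \cite[Proposition 3.3]{Te}, except that we do not ask the binomials to generate the initial ideal, or the whole lattice $L_B$.

\section{Elimination in the valuative Cohen theorem}
For $\beta\in\R$ the ring $R/\Pp_\beta$ has finite length. Hence only finitely many $\gamma_i$, and finitely many monomials, have weight $\leq\beta$. Let $P$ be the ring of all formal sums $\sum c_au^a$, with $c_a\in\Lambda$, in the variables $u_i$, $i\in I\setminus\{0\}$. It is complete for $w$ and contains all the $P_B$.

By Chevalley's theorem the ideals $\Pp_\beta$ define the $m$-adic topology. So $u_i\mapsto\xi_i$ defines a continuous map $\pi\colon P\to R$. By successive subtraction of terms, every nonzero $f\in R$ is the image of a series of weight $\nu(f)$. This is the rank one case of the valuative Cohen theorem of \cite[\S4]{Te}.

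Choose a presentation $(m^\ell,n^\ell)_{\ell\geq1}$ of $\Gamma$ without repetitions, numbered so that the degrees $\beta_\ell=b(m^\ell)$ do not decrease. Only finitely many of them lie below any bound. The kernel $\mathfrak p$ of $k[(U_i)_{i\in I}]\to\gr_\nu R$ is generated by binomials
$$f_\ell=U^{m^\ell}-\lambda_\ell U^{n^\ell},\qquad\lambda_\ell\in k^*.$$
Each $f_\ell$ is the initial form of an element $F_\ell$ of $J=\ker\pi$. The initial form of any $G\in J$ lies in $\mathfrak p$, so successive subtraction gives a convergent expansion
\begin{equation}\label{division}
G=\sum_\ell A_\ell F_\ell,\qquad w(A_\ell)+\beta_\ell\geq w(G).
\end{equation}

An element $G$ of the maximal ideal of $P$ has a linear part $\lin(G)$ in the linearly compact vector space $E=\prod_{i\in I}k\,u_i$. For $n\geq0$ consider the closed subspace
$$E_n=\Bigl\{\sum_{\ell>n}c_\ell\,\lin(F_\ell)\ \Bigm|\ c_\ell\in k\Bigr\},$$
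where infinite sums are allowed. By \eqref{division}, $E_0=\lin(J)$. Its codimension $e$ is finite, because some $P_B$ maps onto $R$. Each quotient $E_{\ell-1}/E_\ell$ has dimension at most one.

\begin{definition}
The index $\ell$ is \emph{idle} if $E_{\ell-1}=E_\ell$.
\end{definition}

\begin{proposition}\label{elim}
Let $\beta>0$, with $\beta\geq\gamma_0$ in mixed characteristic. Let $n$ be the number of indices with $\beta_\ell\leq\beta$, and let $c$ be the number of idle ones among them. There exist a set $B\subset I$ with
$$|B|=e+n-c,$$
containing all $i$ with $\gamma_i\leq\beta$, and a continuous ring retraction $\rho\colon P\to P_B$, such that:
\begin{enumerate}
\item $\pi\circ\rho=\pi$;
\item $w(\rho(G)-G)>\beta$ for all $G\in P$;
\item $\rho(F_\ell)=0$ for every index $\ell>n$ which is not idle.
\end{enumerate}
In particular the $(\xi_i)_{i\in B}$ generate $m$, we have $\rho(J)=J_B$, and $\rho(F_\ell)$ has initial form $f_\ell$ for $\ell\leq n$.
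\end{proposition}
\begin{proof}
The closed subspace $E_n$ has codimension $e+n-c$. Choose $B$ such that the $(u_i)_{i\in B}$ give a basis of $E/E_n$. The elements of $E_n$ involve only variables of weight $>\beta$, so $B$ contains every $i$ with $\gamma_i\leq\beta$.

Let $H$ be the set of indices $\ell>n$ which are not idle. Every element of $E_n$ can be written uniquely as $\sum_{\ell\in H}c_\ell\,\lin(F_\ell)$. Existence follows by descending the filtration $(E_\ell)$, and uniqueness by considering the first nonzero coefficient.

Let $P'$ be the ring of all formal sums over $\Lambda$ in the $u_i$, $i\in B\setminus\{0\}$, and in new variables $v_\ell$, $\ell\in H$, of weight $\beta_\ell$. Let $\theta\colon P'\to P$ be the continuous $P_B$-algebra map with $\theta(v_\ell)=F_\ell$. We claim that $\theta$ is an isomorphism.

On linear parts $\theta$ is a continuous bijection of linearly compact spaces, so it has a continuous inverse there. Lift the coefficients of this inverse to $\Lambda$, lifting $0$ to $0$. We obtain a continuous linear substitution $\theta'\colon P\to P'$ such that $\theta\theta'$ and $\theta'\theta$ are the identity on linear parts. Both rings are separated and complete for the filtration by total degree, in which $p$ has degree one in mixed characteristic. The two composites induce the identity on the associated graded rings, so they are bijective. Hence $\theta$ is bijective, and it is a homeomorphism because both rings are inverse limits of modules of finite length.

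Let $\rho$ be $\theta^{-1}$ followed by $v_\ell\mapsto0$. Its kernel is the closed ideal generated by the $F_\ell$, $\ell\in H$. This ideal is contained in $J$ and consists of elements of weight $>\beta$. Since it contains $\rho(G)-G$ for every $G$, the assertions follow.
\end{proof}

The set $B$ need not be an initial segment of $I$. It is adapted to the degrees of the relations rather than to those of the generators, which is why we never have to change the $\xi_i$.

\section{Semigroups of finite deviation}
\begin{proof}[Proof of Theorem \ref{main}, a)]
Choose the presentation as in Definition \ref{dev}. Let $\Dd$ be a finite set of indices such that the $m^\ell-n^\ell$, $\ell\notin\Dd$, form a basis of $L$, and put $\delta=|\Dd|$.

\smallskip\noindent\emph{There are finitely many idle indices.}
Take $\beta$ larger than the $\beta_\ell$, $\ell\in\Dd$, and apply Proposition \ref{elim}. The $n-\delta$ vectors $m^\ell-n^\ell$ with $\ell\leq n$ and $\ell\notin\Dd$ lie in $L_B$. They generate a direct summand of $L$, hence of $L_B$. Proposition \ref{smooth}, applied to the corresponding $\rho(F_\ell)$, gives a regular local ring $Z'$ with
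\begin{equation}\label{dimension}
\dim Z'=|B|-(n-\delta)=e+\delta-c.
\end{equation}
Thus $c\leq e+\delta$, whatever the value of $\beta$.

\smallskip\noindent\emph{The equations indexed by $\Dd$.}
The $f_j$, $j\notin\Dd$, generate $\mathfrak p$ after the variables are inverted. So for $\ell\in\Dd$ there is a finite homogeneous identity
$$U^{a_\ell}f_\ell=\sum_{j\notin\Dd}\overline A_{\ell j}f_j.$$
Let $\sigma_\ell$ be its degree. Lift the coefficients to $P$ and replace each $f_j$ by $F_j$. The difference of the two sides then lies in $J$ and has weight $>\sigma_\ell$. By \eqref{division} we obtain
\begin{equation}\label{syzygy}
u^{a_\ell}F_\ell=\sum_jA_{\ell j}F_j,\qquad w(A_{\ell j})+\beta_j\geq\sigma_\ell,
\end{equation}
with strict inequality when $j\in\Dd$. These identities do not depend on $\beta$.

\smallskip\noindent\emph{The chart.}
Now take $\beta$ larger than all the $\sigma_\ell$, than the degrees of all idle indices, and than the $\gamma_i$ for $i$ in the given finite subset of $I$. Let $n$, $B$ and $\rho$ be given by Proposition \ref{elim}. Then $\rho(F_j)=0$ for \emph{all} $j>n$. Applying $\rho$ to \eqref{division} gives
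\begin{equation}\label{finite}
J_B=(\rho(F_1),\ldots,\rho(F_n)).
\end{equation}
Applying $\rho$ to \eqref{syzygy} gives
$$u^{a_\ell}\rho(F_\ell)=\sum_{j\leq n}\rho(A_{\ell j})\rho(F_j).$$
The inequalities of \eqref{syzygy} remain true for the $\rho(A_{\ell j})$, because $\rho$ changes a series only in weights $>\beta>\sigma_\ell$.

Put $F'_j=\rho(F_j)/u^{n^j}$ and divide the last identity by $u^{a_\ell+n^\ell}$. By \eqref{divide} we have in $Z$, for $Q$ large and for each $\ell\in\Dd$,
$$F'_\ell\in(F'_j\mid j\leq n,\ j\notin\Dd)+(t_1,\ldots,t_s)\,(F'_j\mid j\in\Dd).$$
By Nakayama's lemma the $F'_\ell$, $\ell\in\Dd$, vanish in $Z'=Z/(F'_j\mid j\leq n,\ j\notin\Dd)$. Hence $J_BZ'=0$ by \eqref{finite}. Proposition \ref{smooth} shows that $R(B,Q)=Z'$, so $B$ uniformizes $\nu$.
\end{proof}

Combining this with Lemma \ref{cofinal}, we obtain:

\begin{corollary}
If $\Gamma$ is archimedean and of finite deviation, then $R_\nu$ is a filtered union of regular charts $R(B,Q)$. Any finite set of nonzero elements of $R$ consists, in one of these charts, of units times monomials in the regular parameters $t_1,\ldots,t_s$.\qed
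\end{corollary}

\begin{corollary}\label{approx}
Assume that $R$ is equicharacteristic, that $k$ is algebraically closed, and that $\Gamma$ is an archimedean complete intersection. Then $R$ is a complete intersection. For arbitrarily large finite sets $B$ there are rational Abhyankar valuations $\nu'$ of $R$ with the following properties:
\begin{enumerate}
\item The semigroup of $\nu'$ is generated by the $\nu'(\xi_i)$, $i\in B$, and these values are as close as one wishes to the $\gamma_i$.
\item A single toric map in the $(\xi_i)_{i\in B}$ uniformizes both $\nu'$ and $\nu$.
\end{enumerate}
\end{corollary}
\begin{proof}
Keep the notation of the end of the preceding proof, with $\Dd=\emptyset$. The dimension formula gives $d=\dim R(B,Q)=|B|-n$. So $R$ is a complete intersection by \eqref{finite}.

We check that $\mathfrak q=(f_1,\ldots,f_n)\subset k[(U_i)_{i\in B}]$ is prime. The surjection $(\gr_\nu R)[(T_\ell)_\ell]\to\gr_{\mathfrak p}k[(U_i)_{i\in I}]$, $T_\ell\mapsto f_\ell$, becomes an isomorphism when the variables are inverted. Indeed $k[\Z^{(I)}]$ is free over $k[L]$, which is a Laurent polynomial ring in the $U^{m^\ell-n^\ell}$. Since its source is a domain, the surjection is itself an isomorphism. The initial forms $T_1,\ldots,T_n$ form a regular sequence, so the $\mathfrak p$-adic graded ring of $k[(U_i)_{i\in I}]/(f_1,\ldots,f_n)$ is the domain $(\gr_\nu R)[(T_\ell)_{\ell>n}]$. The filtration is separated because $\mathfrak p$ is generated in positive degrees. Hence $\mathfrak q$ is prime, of dimension $d$.

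The quotient of $\Z^B$ by the span of the $m^\ell-n^\ell$, $\ell\leq n$, is free of rank $d$, and $b$ factors through it. Choose an injective homomorphism from it to $\R$ which is close to $b$. It defines a positive weight $w'$ on $P_B$. The condition that $\rho(F_\ell)$ has initial form $f_\ell$ is ensured by finitely many strict inequalities, so it still holds for $w'$.

The graded ring of $R$ for the filtration induced by $w'$ is therefore a quotient of $k[(U_i)_{i\in B}]/\mathfrak q$. It has dimension $d$, since this filtration is linearly equivalent to the $m$-adic one. So it equals that domain, and $w'$ induces a valuation $\nu'$ which satisfies (1). By \cite[Proposition 3.3]{Te}, some regular fan uniformizes $\nu'$. A common regular refinement of this fan and of the fan of Remark \ref{fans} satisfies (2).
\end{proof}

\begin{example}\label{ex}
Fix an integer $q\geq2$ and set $\gamma_1=1$, $\gamma_{i+1}=q\gamma_i+q^{-i}$. Then $\gamma_1,\ldots,\gamma_i$ generate the group $q^{1-i}\Z$. For $i\geq2$ write
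$$q\gamma_i=a^i_1\gamma_1+\cdots+a^i_{i-1}\gamma_{i-1},\qquad 0\leq a^i_j<q\ \text{ for }j\geq2.$$
The inequalities $\gamma_{j+1}>q\gamma_j$ give $a^i_1>0$. These relations present a complete intersection $\Gamma\subset\Q$, of the kind which occurs for plane valuations \cite{Sp}.

Choose integers $d\geq2$ and $g\geq1$, and a field $k$. Choose arbitrary series $H_i$ in all the $u_j$, of order $\geq2$ and of weight $>q\gamma_i$. Consider
$$F_i=u_i^q-u^{a^i}+H_i\quad(2\leq i\leq g),\qquad F_i=u_i^q-u^{a^i}+H_i-u_{i+d-1}\quad(i>g).$$
Their initial forms are a regular sequence. So the quotient $R$ of $P$ by the closed ideal which they generate has graded ring $k[\Gamma]$, and carries a rational valuation with semigroup $\Gamma$. The elimination of Proposition \ref{elim} shows that $R$ is noetherian, of embedding dimension $e=g+d-1$. There are $g-1$ idle equations, so $\dim R=d$ by \eqref{dimension}.

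Thus $R$ is singular as soon as $g\geq2$, and its valuation has rational rank one. When $q$ is the characteristic of $k$, every index $[q^{1-i}\Z:q^{2-i}\Z]$ equals the characteristic. The semigroup does not determine the dimension of $R$, yet it guarantees a toric uniformization.
\end{example}

\section{Abhyankar valuations and quasi monomial valuations}
Here the rank is arbitrary. Recall that the rational valuation $\nu$ is \emph{quasi monomial} if $R_\nu$ dominates a regular local ring $S\subset K$, essentially of finite type over $R$, which has a regular system of parameters $y_1,\ldots,y_d$ with rationally independent values.

\begin{proof}[Proof of Theorem \ref{main}, b)]
Every nonzero $f\in S$ is a finite sum of distinct monomials in $y$ with unit coefficients \cite[Proposition 2.1]{CP}. These monomials have distinct values, so $\Phi=\bigoplus\Z\nu(y_j)$.

By Lemma \ref{cofinal}, for every sufficiently large $B$ and for $Q$ large, $R(B,Q)$ contains $S$, and each $y_j$ is a unit of $R(B,Q)$ times a Laurent monomial in the $\xi_i$. Fix such a $B$, large enough for the $(\xi_i)_{i\in B}$ to generate $m$. Then $\Phi_B=\Phi$, and $R(B,Q)$ contains the localization $S(Q)$ of $S[y^a\mid\nu(y^a)\in Q]$ at the center of $\nu$. By Lemma \ref{standard}, $S(Q)$ is regular, and the monomials in $y$ corresponding to the basis of $Q$ are a regular system of parameters.

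For $Q$ large, the monomial of least value in the expansion of each $\xi_i$, $i\in B$, divides the others in $S(Q)$. So $\xi_i$ is a unit of $S(Q)$ times a monomial in $y$. It follows that $\xi^a\in S(Q)$ whenever $b(a)\in Q$, and therefore $R(B,Q)=S(Q)$. The $t_j$ differ by units from the regular parameters above.
\end{proof}

\section{Surface singularities}
Assume that $d=2$. The normalization $\overline R$ is local and finite over $R$, with residue field $k$. By \cite{Li2} there is a projective birational morphism $Y\to{\rm Spec}R$ with $Y$ regular. After blowing up closed points, we may assume that any given nonzero element of $R$ has a divisor with simple normal crossings on $Y$. If the rational rank of $\nu$ is two, apply this to the product of two elements with independent values. We find that $\nu$ is quasi monomial, and b) applies.

So assume that $\Phi\subset\Q$. The group $\Phi$ is not cyclic. Otherwise $\Gamma$ would be finitely generated, and Lemma \ref{monomials} would give $\Pp_{Cj}\subset m^j$ for some constant $C$. The length of $R/m^j$ would then grow at most linearly, contradicting $d=2$.

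The generating sequence can now be far from a complete intersection. We show that it still contains equations of all the sufficiently distant curves of maximal contact.

\subsection{A sequence of models}
Let $T$ be the local ring of $Y$ at the center of $\nu$, and let $(x,z)$ be regular parameters. Write $\nu(z)/\nu(x)=a/n$ in lowest terms. Let $x^+$ be a Laurent monomial in $x,z$ of value $\nu(x)/n$. Let $T^+$ be the localization of $T[x^+,(z^n/x^a)^{\pm1}]$ at the center of $\nu$. It is regular, with $x^+$ as a parameter, and $x,z$ are units times powers of $x^+$. The euclidean algorithm shows that it is reached by blowing up closed points. We call $(T^+,x^+)$ the \emph{transform} of $(T,x)$ by $z$.

Since $T/(z)$ is a discrete valuation ring with parameter $x$, we have for nonzero $h\in T$:
\begin{equation}\label{small}
\nu(h)<\nu(z)\ \Longrightarrow\ \nu(h)\in\Z\nu(x).
\end{equation}
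Given $x$, we can choose $z$ with $\nu(z)\notin\Z\nu(x)$. Otherwise we could make $\nu(z)$ arbitrarily large by subtracting multiples of powers of $x$, and $\Phi$ would be cyclic by \eqref{small}.

Fix a nonzero $\kappa\in m$ with $\kappa\overline R\subset R$. Start from a model on which $\kappa$ has simple normal crossings, and make one transform in parameters adapted to $\kappa$. We obtain a model $Y_0$, with center $p_0$, local ring $T_0$ and parameter $x_0$, such that $\kappa$ is a unit times a power of $x_0$. Near $p_0$ the closed fiber is supported on the curve $E_0\colon x_0=0$. Normalize $\nu$ by $\nu(x_0)=1$.

\begin{lemma}\label{cost}
There are constants $\mu_0,c_0>0$ with the following property. Let $(T,x)$ be obtained from $(T_0,x_0)$ by a finite sequence of transforms, and put $D=1/\nu(x)$. There is a number $\lambda\geq\mu_0D$ such that:
\begin{enumerate}
\item If $f\in R$ is written $f=x^ah$ with $h\in T\setminus xT$, then $a\nu(x)\geq\lambda\,\ord(h\bmod x)$.
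\item For every $z$ such that $(x,z)$ are regular parameters, there is $f\in R$ equal to a unit of $T$ times $x^az$, with $a\nu(x)\leq\lambda+c_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y\to Y_0$ be the corresponding sequence of blowing-ups, $p$ the center of $\nu$ on $Y$, and $E$ the curve $x=0$. It is the only component of the closed fiber through $p$, and $x_0$ is a unit times $x^D$.

The intersection matrix of the closed fiber is negative definite \cite[\S14]{Li1}. So for every prime divisor $C$ not contained in that fiber, there is a unique $\Q$-divisor $C^*$ which is numerically trivial on the fiber and such that $C^*-C$ is supported on it. The divisor $C^*-C$ is effective, and the construction commutes with pull-back. For nonzero $f\in\overline R$ we have ${\rm div}f=\sum_C\ord_C(f)\,C^*$.

Since $R$ is henselian, $C$ meets the closed fiber at a single point. If this point is $p$, the coefficient of $E$ in $C^*$ is $\mu\,(C\cdot E)$, where $\mu>0$ does not depend on $C$. Summing over the components of ${\rm div}f$ through $p$ gives (1), with $\lambda=\mu/D$. Let $\mu_0$ be the number $\mu$ attached to $Y_0$.

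Now let $C$ be the curve $z=0$ and let $C_0$ be its image in $Y_0$. We have $(C\cdot E)=1$ and $(C_0\cdot E_0)=D$. Hence $E_0$ has coefficient $\mu_0D$ in $C_0^*$. Pulling back gives $\mu\geq\mu_0D^2$, that is, $\lambda\geq\mu_0D$.

Let $W$ be obtained by rounding up the coefficients of $C_0^*$. Its degrees on the components of the closed fiber of $Y_0$ are bounded independently of $C_0$. Fix an effective divisor $A$ supported on that fiber, with $-A$ ample. Then $-W-j_1A$ is nef for an integer $j_1$ independent of $C_0$.

We use Fujita's vanishing theorem in the form of \cite[Theorem 1.5]{Ke}. On a projective scheme over a noetherian ring, given a coherent sheaf $\mathcal F$ and an ample line bundle $\mathcal L$, there is $j_2$ such that $H^1(\mathcal F\otimes\mathcal L^{j_2}\otimes\mathcal N)=0$ for all nef line bundles $\mathcal N$. Take for $\mathcal F$ the ideal of $p_0$. With $j=j_1+j_2$, the sheaf $\mathcal O_{Y_0}(-W-jA)$ has a section $f_0\in\overline R$ which generates it at $p_0$.

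Put $f=\kappa f_0\in R$. Near $p_0$ its divisor is $C_0^*+cE_0$, where $c$ is bounded by a constant $c_0$ independent of $C_0$. On $Y$, therefore, $f$ is a unit of $T$ times $x^az$ with $a\leq\mu+c_0D$. This is (2).
\end{proof}

\subsection{Generators as parameters}
\begin{proposition}\label{parameter}
Let $(T,x)$ be as in Lemma \ref{cost}, with $\mu_0D>c_0$. The least element of $\Gamma\setminus\Z\nu(x)$ is a minimal generator $\gamma_i$. Every $\xi\in R$ of value $\gamma_i$ has the form $x^ah$, where $(x,h)$ are regular parameters of $T$.
\end{proposition}
\begin{proof}
If this least element were a sum of two nonzero elements of $\Gamma$, one of them would be a smaller element outside $\Z\nu(x)$. So it is a minimal generator.

Choose $z$ with $\nu(z)\notin\Z\nu(x)$. Part (2) of Lemma \ref{cost} gives
$$\gamma_i\leq\lambda+c_0+\nu(z).$$
Write $\xi=x^ah$ with $h\notin xT$, and let $o=\ord(h\bmod x)$. Since $\nu(h)\notin\Z\nu(x)$, we have $o\geq1$, and $\nu(h)\geq\nu(z)$ by \eqref{small}. Part (1) of the lemma gives
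$$\gamma_i\geq o\lambda+\nu(z).$$
As $\lambda>c_0$, it follows that $o=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, c)]
Define $(T_{j+1},x_{j+1})$ inductively as the transform of $(T_j,x_j)$ by a parameter $z_j$ with $\nu(z_j)\notin\Z\nu(x_j)$. Then $D_j=1/\nu(x_j)\geq2^j$. Fix $j_0$ with $\mu_02^{j_0}>c_0$. For $j\geq j_0$, Proposition \ref{parameter} allows us to choose $z_j$ so that a member of the given generating sequence is
$$\xi_{i(j)}=x_j^{a_j}z_j.$$

Let $B_0$ be a finite set which contains the given subset of $I$, and such that the $(\xi_i)_{i\in B_0}$ generate $m$. For each finite $B$ the group $\Phi_B$ is cyclic, so there is only one frame, and we write $R(B)$ for the chart. By Lemma \ref{cofinal} we may enlarge $B_0$ so that $T_{j_0}\subset R(B_0)$ and $x_{j_0}$ is a unit of $R(B_0)$ times a Laurent monomial.

Choose $j_1>j_0$ with $\mu_0D_{j_1}>\gamma_i$ for all $i\in B_0$. By part (1) of Lemma \ref{cost}, each $\xi_i$, $i\in B_0$, is a unit of $T_{j_1}$ times a power of $x_{j_1}$. Set
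$$B=B_0\cup\{i(j)\mid j_0\leq j<j_1\}.$$
By construction all the $\xi_i$, $i\in B$, have this form. Hence $R(B)\subset T_{j_1}$.

Conversely, let $j_0\leq j<j_1$. Suppose that $T_j\subset R(B)$ and that $x_j$ is a unit of $R(B)$ times a Laurent monomial in the $(\xi_i)_{i\in B}$. Then $z_j=\xi_{i(j)}/x_j^{a_j}$ has the same form, and so does every Laurent monomial in $x_j,z_j$. Those of nonnegative value therefore lie in $R(B)$. So $T_{j+1}\subset R(B)$, and $x_{j+1}$ has the required form. By induction $R(B)=T_{j_1}$, and $t_1$ is a unit times the regular parameter $x_{j_1}$.
\end{proof}

\section{Conclusion}
Finite generation of the semigroup is not needed for toric uniformization, and neither is the Abhyankar condition. In case a), the relations of the semigroup alone ensure that the infinite system of the valuative Cohen theorem reduces to a finite system with a regular strict transform.

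Propositions \ref{smooth} and \ref{elim} hold for every rational valuation of rank one. The difficulty in general is that infinitely many of the binomials depend on the others. A relation of degree $\leq\beta$ may then be expressible in terms of independent ones only in a degree larger than $\beta$, and the elimination no longer preserves the inequalities in \eqref{syzygy}. For surfaces we avoided this by means of the two estimates of Lemma \ref{cost}, which share the same number $\lambda$. We do not know a substitute for them in higher dimension. The conjecture for arbitrary rational valuations in dimension at least three is not settled here, even in characteristic zero.

\end{document}
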